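# Representation growth of SLₙ: exact exponents for n ≤ 6 and a square-root bound in all higher ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the degrees of representation growth of $SL_4(\mathbb Z)$, $SL_5(\mathbb Z)$ and $SL_6(\mathbb Z)$ are $2/3$, $1/2$ and $2/5$, and that those of $SL_5(\mathbb Z_p)$ and $SL_6(\mathbb Z_p)$ are $2/5$ and $1/3$. For all larger $n$, both degrees lie in $[1/4,1/2)$. The best bounds uniform in $n$ were previously $1/15$ and $2$. The proofs count traceless matrices $x$ over finite quotients of discrete valuation rings by the image size of $\operatorname{ad}x$.

## 1. Introduction

For a group $G$ let $\zeta_G(s)=\sum_\rho(\dim\rho)^{-s}$. The sum is over the finite-dimensional irreducible complex representations, taken continuous if $G$ is profinite. The abscissa of convergence $\alpha(G)$ is the polynomial growth degree of the number of irreducible representations of dimension at most $N$. Throughout, $\mathfrak o$ is the ring of integers of a finite extension $F$ of $\mathbb Q_p$.

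### Known results

Avni, Klopsch, Onn and Voll [AKOV2, Theorem 1.1] considered arithmetic subgroups $\Gamma$ of simply connected, absolutely almost simple groups over number fields. They proved that if $\Gamma$ has finite congruence kernel, then $\alpha(\Gamma)$ is a constant $\alpha_\Phi$ depending only on the absolute root system $\Phi$. They posed the problem of determining these constants. The local problem goes back to Larsen and Lubotzky [LL] and is recorded as open in [PP]. To my knowledge, the best results in type $A$ are as follows.

- **Global values.** Only $\alpha_{A_1}=2$ [LL] and $\alpha_{A_2}=1$ [AKOV1] are known.
- **Local values.** One has $\alpha(SL_n(\mathfrak o))=2/n$ for $n=2$ [J], $n=3$ [AKOV1] and $n=4$ [Z].
- **Lower bounds.** One has $\alpha(SL_n(\mathfrak o))\ge\max(2/n,1/15)$ [LL, Proposition 6.6, Theorem 8.1].
- **Upper bounds.** Aizenbud and Avni [AA] gave the first bound independent of $n$, namely $22$. Budur [B] (see also [BZ]) proved $\alpha(SL_n(\mathfrak o))<2$, and $\alpha(SL_n(\mathbb Z))\le2$ for $n\ge3$. This was extended to all types in [HSS].

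### New results

Put
$$\beta_n=\frac2n\quad(2\le n\le6),\qquad \beta_n=\frac12-\frac1{2n}-\frac1{n^2}\quad(n\ge7).$$

**Theorem A.** For every $\mathfrak o$ and every $n\ge2$,
$$\max\Big\{\frac2n,\ \frac{\lfloor n^2/4\rfloor}{n^2-1}\Big\}\le\alpha(SL_n(\mathfrak o))\le\beta_n .$$
In particular, $\alpha(SL_n(\mathfrak o))=2/n$ for $n\le6$, and $\alpha(SL_n(\mathfrak o))>2/n$ for $n\ge8$.

**Theorem B.** For $3\le n\le6$,
$$\alpha(SL_n(\mathbb Z))=\frac2{n-1}.$$
Thus $\alpha_{A_3}=2/3$, $\alpha_{A_4}=1/2$ and $\alpha_{A_5}=2/5$. For $n\ge7$,
$$\frac14\le\alpha(SL_n(\mathbb Z))\le\beta_n+\frac1{2(n-1)}<\frac12 .$$

This also determines the optimal uniform exponents. The maximum of $\alpha(SL_n(\mathbb Z))$ over $n\ge3$ is $1$, and its maximum over $n\ge5$ is $1/2$. The exact values for $n\ge7$ remain open.

### Method

Carnevale, Shechter and Voll [CSV] count traceless matrices $x$ over quotients of $\mathfrak o$ by the image size of $x$. They split off a pivot row and column and pass to the Schur complement. The trace condition then becomes a bilinear equation in that row and column.

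We apply this idea to the image size of $\operatorname{ad}x$, and use it twice. Pivoting by conjugation bounds the image size from below (Lemma 4.2). The bilinear equation extends from the trace to the whole characteristic polynomial, which gives a volume bound in Gelfand–Zeitlin coordinates (Lemma 4.1; compare [KW]).

The exact values come from a complementary count of lattices by their multiplier rings (§3). The lower bound refines the block construction of [LL, §8]. The Clifford theory in §6 follows the general strategy of [AKOV2].

## 2. The counting problem

Let $\pi$ be a uniformizer of $\mathfrak o$, let $q=|\mathfrak o/\pi|$, and normalize $|\pi|=q^{-1}$. Give $\mathfrak o^k$ volume $1$. Write $M=M_n(\mathfrak o)$ and $t^+=\max(1,t)$, and let $\|\cdot\|$ be the maximum norm.

The *singular values* $\tau_1\ge\tau_2\ge\cdots$ of a matrix $y$ are the absolute values of the diagonal entries of its Smith form. So $\tau_1\cdots\tau_k$ is the largest absolute value of a $k\times k$ minor. Put
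$$H(y)=\prod_i\tau_i^+=\max\{|\text{minors of }y|\},$$
where the empty minor is $1$. If $Y$ is integral, then $H(\pi^{-m}Y)$ is the image size of $Y$ modulo $\pi^m$. Adding an integral matrix to $y$ does not change the $\tau_i^+$.

If $y$ is block triangular, then $H(y)$ is at least the product of the values of $H$ on the diagonal blocks. A square matrix with all eigenvalues $\mu_i$ in $F$ is triangularizable by an invertible matrix over $\mathfrak o$. For such a matrix,
$$H(y)\ge\prod_i|\mu_i|^+. \tag{2.1}$$

For $x\in M_n(F)$ put $D(x)=H(\operatorname{ad}x)$. This is also $H$ of the Gram matrix of the alternating form
$$\omega_x(a,b)=\operatorname{tr}(x[a,b])$$
on $M$, so it is an even power of $q$. It is unchanged by $GL_n(\mathfrak o)$-conjugation and by adding scalar or integral matrices.

For a small principal congruence subgroup of $SL_n(\mathfrak o)$, the orbit method matches irreducible representations with coadjoint orbits $\Omega$. The dimension is $|\Omega|^{1/2}$, and $|\Omega|$ is the index of the radical of the commutator form [AKOV1, §§2–3]. Also, $\alpha$ is a commensurability invariant [LL, Corollary 4.5]. Hence $\alpha(SL_n(\mathfrak o))$ is the abscissa of convergence of
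$$\int_{\mathfrak{sl}_n(F)}D(x)^{-1-s/2}\,dx. \tag{2.2}$$

Let $x_k$ be the upper left $k\times k$ block of $x$, and let $f_k$ be its characteristic polynomial. Call $x$ *split* if all the $f_k$ split over $F$. Write $\lambda_{k,1},\dots,\lambda_{k,k}$ for the roots of $f_k$, and put
$$\lambda_j=\lambda_{n,j},\qquad \Delta_k=\prod_{i<j}|\lambda_{k,i}-\lambda_{k,j}|.$$

Until the end of §4 we fix $F$ with $p>n$ and let $T\ge2$. The notation $X\lesssim Y$ means $X\le C_{F,n,\varepsilon}T^\varepsilon Y$ for every $\varepsilon>0$.

**Proposition 2.1.** The set of split $x\in\mathfrak{sl}_n(F)$ with $D(x)\le T$ has volume $\lesssim T^{1+\beta_n/2}$.

*Reduction to two estimates.* By adding integral scalars, we may replace the condition $\operatorname{tr}x=0$ by $\operatorname{tr}x\in\mathfrak o$. The entries of $\operatorname{ad}x$ include $x_{ij}$ and $x_{ii}-x_{jj}$ for $i\ne j$. So $D(x)\le T$ implies $\|x\|\le T$.

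Consider the nonzero homogeneous polynomial
$$g=\prod_k\operatorname{disc}(f_k)\prod_{k<n}\operatorname{Res}(f_k,f_{k+1}).$$
For some $c>0$, the set $\{x\in M:|g(x)|\le\delta\}$ has volume $O(\delta^c)$. After discarding a set of volume $O(1)$, we may therefore assume that any two roots of each $f_kf_{k+1}$ are at distance at least $T^{-C}$, for a fixed $C$.

Call a split matrix *good* if it has this property, integral trace and $\|x\|\le T$. Each of these distances then takes $O(\log T)$ values. So it suffices to bound the volume of
$$S(T,U)=\{x\text{ good}:\ D(x)\le T,\ \Delta_n^2=U\}.$$

The possible eigenvalue vectors $\lambda=(\lambda_j)$ of such matrices satisfy
$$\operatorname{vol}\{\lambda\}\lesssim U^{1/n}. \tag{2.3}$$
To see this, fix all the values $d_{ij}=|\lambda_i-\lambda_j|$. For each $j$, using the trace and the differences $\lambda_i-\lambda_j$ as coordinates bounds the volume by $\prod_{i\ne j}d_{ij}$. The geometric mean of these $n$ bounds is $U^{1/n}$.

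In §§3–4 we show that $S(T,U)$ is empty unless $U\le T$, and that
$$\operatorname{vol}S(T,U)\lesssim U^{1+\frac1n}\,(T/U)^{\frac{n+1}6}, \tag{I}$$
$$\operatorname{vol}S(T,U)\lesssim U^{\frac12+\frac1n}\,T^{\frac34-\frac1{2n}+\frac1{n^2}}. \tag{II}$$

Write $U=T^{1-\eta}$ with $\eta\ge0$. The exponent of $T$ in (I) is
$$1+\frac1n+\eta\,\frac{(n+1)(n-6)}{6n}.$$
This proves the proposition for $n\le6$.

Let $n\ge7$. If $\eta\le\frac3{2n}$, this exponent is at most $\frac54-\frac1{4n}-\frac3{2n^2}$. If $\eta\ge\frac3{2n}$, the exponent in (II) is at most $\frac54-\frac1{4n}-\frac1{2n^2}$. Both are at most $1+\beta_n/2$. ∎

## 3. Lattices and estimate (I)

Let $\mathsf N$ be the upper unitriangular group. The set
$$\mathcal L=\{u\mathfrak o^n:u\in\mathsf N(F)/\mathsf N(\mathfrak o)\}$$
represents the lattices in $F^n$ modulo rescaling of the coordinates by powers of $\pi$. For a lattice $L$, let $R_L\subset\mathfrak o^n$ be the ring of diagonal matrices that map $L$ into itself. Put $b(L)=\log_q[\mathfrak o^n:R_L]$.

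**Lemma 3.1.** For every $\varepsilon>0$, the number of $L\in\mathcal L$ with $b(L)\le b$ is $O_\varepsilon\big(q^{(\frac{n+1}3+\varepsilon)b}\big)$.

*Proof.* For $S\subset[n]=\{1,\dots,n\}$, let $\varphi(S)$ be $\log_q$ of the volume of $L\cap F^S$ in $F^S$. Put
$$h(L)=\sum_{k=1}^{n-1}\big(\varphi([n])-\varphi([k])-\varphi([n]\setminus[k])\big).$$
Both $h$ and $b$ are invariant under rescaling coordinates.

If $L=u\mathfrak o^n$ and $u\in\mathsf N(F)$ has rows $u_i$, the $k$th summand is $\log_q\|u_1\wedge\dots\wedge u_k\|$. Thus
$$\sum_{L\in\mathcal L}q^{-sh(L)}=\int_{\mathsf N(F)}\prod_{k<n}\|u_1\wedge\dots\wedge u_k\|^{-s}\,du .$$
This is the Gindikin–Karpelevich integral, which converges for $s>1$ [C, §3]. So $O_\varepsilon(q^{(1+\varepsilon)h})$ lattices in $\mathcal L$ have $h(L)\le h$.

It remains to show that $h(L)\le\frac{n+1}3b(L)$ after some permutation of the coordinates. We prove this for the average $\bar h$ of $h$ over all permutations.

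Let $\varphi_k$ be the average of $\varphi(S)$ over $|S|=k$, and put $y_k=\varphi_k-\varphi_{k-1}$. Then
$$\bar h=\sum_{i=1}^n(2i-n-1)y_i=\sum_{g=1}^{n-1}g(n-g)(y_{g+1}-y_g). \tag{3.1}$$

For $j\notin S$, let $v(S,j)$ be the least valuation of $r_j$ among the $r\in R_L$ that vanish on $S$. Let $\mu_k$ be the average of $v(S,j)$ over such pairs with $|S|=k$. For any ordering $j_1,\dots,j_n$ of $[n]$, a triangular basis of $R_L$ gives
$$b(L)=\sum_{k=0}^{n-1}v(\{j_1,\dots,j_k\},j_{k+1}).$$
We have $\mu_0=0$ because $1\in R_L$. Averaging gives $b(L)=\mu_1+\dots+\mu_{n-1}$.

Let $A$, $S$ and $\{j\}$ be disjoint. An element of $R_L$ vanishing on $S$ maps $L\cap F^{A\cup S\cup j}$ into $L\cap F^{A\cup j}$. Comparing the projections of these two lattices to the $j$th coordinate gives
$$v(S,j)\ge\big[\varphi(A\cup S\cup j)-\varphi(A\cup S)\big]-\big[\varphi(A\cup j)-\varphi(A)\big].$$
Averaging over $|A|=i-1$ and $|S|=k$, we obtain
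$$\mu_k\ge y_{i+k}-y_i\qquad(1\le i\le n-k). \tag{3.2}$$

For integers $a,c\ge1$ put
$$w(a,c)=\frac{6ac}{(a+c)^3-(a+c)}.$$
These weights satisfy
$$\sum_{a+c=m}w(a,c)=1,\qquad \sum_{a\le g,\ c\le g'}w(a,c)=\frac{3gg'}{g+g'+1}.$$
The first identity follows from $\sum_a a(m-a)=(m^3-m)/6$. The second follows by taking the mixed difference of its right side in $g$ and $g'$.

Apply (3.2) with $i=a$ and $k=n+1-a-c$, and then use (3.1):
$$b(L)\ge\sum_{a+c\le n}w(a,c)(y_{n+1-c}-y_a)=\sum_g\frac{3g(n-g)}{n+1}(y_{g+1}-y_g)=\frac{3\bar h}{n+1}.\qquad∎$$

**Lemma 3.2.** Let $\lambda$ be diagonal with distinct entries, and let $L=u\mathfrak o^n$. Then $D(u^{-1}\lambda u)\ge\Delta_n^2\,q^{2b(L)}$.

*Proof.* The left side is $H$ of the Gram matrix of $\omega_\lambda$ on $E=uMu^{-1}=\operatorname{End}(L)$. The radical of $\omega_\lambda$ is the diagonal algebra $\mathfrak d$. Let $\bar E$ be the image of $E$ in $M_n(F)/\mathfrak d$.

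Since $\operatorname{vol}E=1$ and $E\cap\mathfrak d=R_L$, we have $\operatorname{vol}\bar E=q^{b(L)}$. On the image of $M$, the Gram determinant has absolute value $\Delta_n^2$. On $\bar E$ it therefore has absolute value $\Delta_n^2q^{2b(L)}$. This determinant is a minor of the Gram matrix on $E$ in a suitable basis. ∎

Let $\Psi\ge0$ be a $GL_n(\mathfrak o)$-invariant function supported on matrices with distinct eigenvalues in $F$. Weyl's integration formula and the Iwasawa decomposition give
$$\int\Psi(x)\,dx=c\int\Delta_n^2\sum_{u\in\mathsf N(F)/\mathsf N(\mathfrak o)}\Psi(u^{-1}\lambda u)\,d\lambda \tag{3.3}$$
for a constant $c>0$. This holds over every $F$, on both $\mathfrak{gl}_n$ and $\mathfrak{sl}_n$.

By Lemma 3.2, only lattices with $q^{2b(L)}\le T/U$ contribute to $S(T,U)$. In particular $U\le T$. Now (3.3), (2.3) and Lemma 3.1 give (I).

## 4. Schur complements and estimate (II)

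**Lemma 4.1 (bordering).** Let $\mathcal E\subset F\times F^2\times\dots\times F^n$ be measurable. The good matrices whose roots $(\lambda_{k,i})$ lie in $\mathcal E$, for some ordering of the roots of each $f_k$, have volume
$$\lesssim\int_{\mathcal E}\Delta_n\prod_{k,i}d\lambda_{k,i}.$$

*Proof.* Fix $x_k$ and write $x_{k+1}=\begin{pmatrix}x_k&u\\ v&c\end{pmatrix}$. Express $u$ in a basis of norm-one eigenvectors of $x_k$, and $v$ in the dual basis. This preserves the measure $du\,dv$.

By Lagrange interpolation, the eigenprojectors of $x_k$ have norm at most $T^{O(1)}$. Hence $|u_i|,|v_i|\le T^{O(1)}$. With $w_i=u_iv_i$, the Schur complement formula gives
$$f_{k+1}(t)=(t-c)f_k(t)-\sum_iw_i\,\frac{f_k(t)}{t-\lambda_{k,i}}. \tag{4.1}$$

So $w_i=-f_{k+1}(\lambda_{k,i})/f_k'(\lambda_{k,i})$, and $|w_i|\ge T^{-O(1)}$ for good matrices. Thus $|u_i|$ takes $O(\log T)$ values. Since $du_i\,dv_i=|u_i|^{-1}du_i\,dw_i$, the image measure in the variables $(w,c)$ has density $\lesssim1$.

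By (4.1), the coefficients of $f_{k+1}$ are affine functions of $(w,c)$. The Jacobian has absolute value $\Delta_k$. Indeed, evaluation at the $\lambda_{k,i}$ has determinant of absolute value $\Delta_k$. It turns the polynomials $f_k/(t-\lambda_{k,i})$ into a diagonal matrix with determinant of absolute value $\Delta_k^2$.

By induction, the image measure on the coefficients of $(f_1,\dots,f_n)$ has density $\lesssim\prod_{k<n}\Delta_k^{-1}$. Passing from coefficients to roots multiplies this by $\prod_{k\le n}\Delta_k$. ∎

Put $r=\lfloor n/2\rfloor$. Let $F^{\rm nr}$ be the maximal unramified extension of $F$, with the absolute value extending that of $F$. Bars denote reduction modulo $\pi$.

**Lemma 4.2 (pivoting).** For every $x\in M_n(F)$ there is $z\in F^{\rm nr}$ such that the singular values $\tau_k$ of $x-z$ satisfy
$$D(x)\ge\prod_{k=1}^r(\tau_k^+)^{2(n-2k+1)}.$$

*Proof.* Work over $F^{\rm nr}$, whose residue field $\kappa$ is algebraically closed. Choose $z$ so that $(\tau_1^+,\dots,\tau_r^+)$ is lexicographically minimal, and replace $x$ by $x-z$.

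*Step 1.* Let $k\le r$ and $\tau_k>1$. We claim that if $g$ is integral with generic reduction, then the lower left $k\times k$ minor of $g^{-1}xg$ has absolute value $\tau_1\cdots\tau_k$.

Put $y=x/c$, where $|c|=\tau_k$. Let the columns of $\binom AB$ be a basis of the integral points of the graph of $y$. Then $y=BA^{-1}$. The Smith form shows that $|\det A|^{-1}=H(y)$. It also shows that $\dim\ker\bar A$ and $\dim\ker\bar B$ count the singular values of $y$ greater than $1$ and less than $1$, respectively. In particular,
$$\dim\ker\bar A\le k-1 .$$

For integral $t$, the matrices $y-t$ and $y$ have the same singular values greater than $1$. By the minimality of $z$, at least $k$ singular values of $y-t$ are at least $1$. Therefore
$$\dim\ker(\bar B-t\bar A)\le n-k\qquad\text{for all }t\in\kappa .$$
By semicontinuity at $t=\infty$, this dimension is at most $k-1$ for all but finitely many $t$. So the cone
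$$\mathcal C=\bigcup_{t\in\kappa}\bar A\ker(\bar B-t\bar A)\ \subset\ V=\kappa^n$$
has dimension at most $\max(n-k,k)=n-k$.

Let $W\subset W'$ be spanned by the first $k$ and the first $n-k$ columns of $\bar g$. For generic $\bar g$,
$$W\cap\mathcal C=0,\qquad W'\cap\bar B\ker\bar A=0. \tag{4.2}$$
Consider the map of $n$-dimensional spaces
$$\psi:V\to V/W\oplus V/W',\qquad v\mapsto(\bar Av,\bar Bv).$$
Up to a unit, its determinant is the reduction of $\det A$ times the lower left $k\times k$ minor of $g^{-1}yg$. So the claim says that $\psi$ is generically invertible.

Suppose it is not. Choose $\bar g$ satisfying (4.2) at which $\psi$ has maximal rank. Take $0\ne v\in\ker\psi$, and a nonzero functional $(\xi,\xi')$ vanishing on the image of $\psi$.

At a point of maximal rank, every derivative of a family of linear maps sends the kernel into the image. Varying $\bar g$ therefore gives
$$\xi(a\bar Av)+\xi'(a\bar Bv)=0\qquad\text{for all }a\in\operatorname{End}(V).$$
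Hence $\bar Av\in W$ and $\bar Bv\in W'$ are linearly dependent. They are not both zero. If $\bar Av\ne0$, this contradicts the first condition in (4.2). If $\bar Av=0$, it contradicts the second. The claim follows.

*Step 2.* Let $j$ be the number of $k\le r$ with $\tau_k>1$. We may assume $j\ge1$. After conjugation, the lower left $k\times k$ minor of $x$ is a largest $k\times k$ minor for every $k\le j$. In particular $|x_{n1}|=\tau_1$.

Use $x_{n1}$ as a pivot. Conjugation by integral upper unitriangular matrices clears the entries $(i,1)$ and $(n,i)$ for $1<i<n$. The middle block becomes
$$x'=\big(x_{il}-x_{i1}x_{nl}/x_{n1}\big)_{1<i,l<n}.$$

The span of $E_{11}$, $E_{1n}$ and the $E_{1i},E_{in}$ with $1<i<n$ is now $\omega_x$-orthogonal to the middle $\mathfrak{gl}_{n-2}$. Up to antisymmetry, the only nonzero pairings among these basis vectors are
$$\omega_x(E_{11},E_{1n})=\omega_x(E_{1i},E_{in})=x_{n1}.$$
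Thus $D(x)\ge\tau_1^{2n-2}D(x')$.

The $k\times k$ minors of $x'$ are $(k+1)\times(k+1)$ minors of $x$ divided by $x_{n1}$, up to sign, and lower left minors correspond. So $x'$ has the same property with $j-1$ in place of $j$. Its first singular values are $\tau_2,\dots,\tau_j$. Induction on $j$ finishes the proof. ∎

*Proof of (II).* Fix the eigenvalues $\lambda_j$ of $x\in S(T,U)$. We bound the volume available to the other roots.

*The roots of $f_k$ for $r<k<n$.* After triangularizing $x$ over $\mathfrak o$, the map $\operatorname{ad}x$ is block triangular with diagonal blocks $x-\lambda_j$. Since $x_k-\lambda_j$ is a submatrix of $x-\lambda_j$, inequality (2.1) gives
$$T\ge\prod_jH(x-\lambda_j)\ge\prod_jH(x_k-\lambda_j)\ge\prod_{i}\Big(\min_j|\lambda_{k,i}-\lambda_j|^+\Big)^n .$$
Each minimum takes $O(\log T)$ values. Fixing it confines $\lambda_{k,i}$ to $n$ discs of that radius. So the roots of $f_k$ range over a set of volume $\lesssim T^{1/n}$.

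*The roots of $f_1,\dots,f_r$.* Take $z$ from Lemma 4.2. Put $A_k=\tau_1^+\cdots\tau_k^+$ and $\tau=\tau_r^+$. The lemma says
$$A_1^4\cdots A_{r-1}^4\,A_r^{2(n-2r+1)}\le T. \tag{4.3}$$
It also gives $A_r\le T^{1/n}$. This is because the $\tau_k^+$ decrease and $\sum_{k\le i}2(n-2k+1)=2i(n-i)\ge ni$ for $i\le r$. Combining this with (4.3), separately for even and odd $n$, gives
$$A_1\cdots A_r\cdot T^{(n-1-r)/n}\le T^{\frac34-\frac1{2n}}. \tag{4.4}$$

Apply (2.1) to $(x_k-z)/c$, where $|c|=\tau$. We get
$$\prod_i\max(\tau,|\lambda_{k,i}-z|)\le A_k\qquad(k\le r). \tag{4.5}$$
Also $|\det(x-z)|\le A_r\tau^{n-r}$, so
$$\min_j|\lambda_j-z|\le\tau\,T^{1/n^2}. \tag{4.6}$$

Replacing $z$ by a nearest point of $F$ preserves (4.5) and (4.6). Both conditions depend only on the disc of radius $\tau$ about $z$. There are $\lesssim1$ choices for $\tau$ and the $A_k$. By (4.6) there are then at most $nT^{1/n^2}$ choices for the disc. For each choice, (4.5) defines a set of volume $\lesssim A_1\cdots A_r$.

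By (4.4), the roots of $f_1,\dots,f_{n-1}$ therefore range over a set of volume $\lesssim T^{\frac34-\frac1{2n}+\frac1{n^2}}$. Lemma 4.1 and (2.3) now give (II). ∎

This completes the proof of Proposition 2.1.

## 5. Proof of Theorem A

### The upper bound

Resolution of singularities removes the splitting hypothesis and gives uniformity in $p$. For an integer $P\ge1$ put
$$c_p(P)=\#\{x\in\mathfrak{sl}_n(\mathbb Q_p)/\mathfrak{sl}_n(\mathbb Z_p):D(x)=p^{2P}\}.$$

**Proposition 5.1.** For every $F$, the integral (2.2) converges when $s>\beta_n$. Moreover, there is $C=C(n)$ such that, for all large $p$ and all $P\ge1$,
$$c_p(P)\le CP^C\,p^{\,2P+\lfloor\beta_nP\rfloor}. \tag{5.1}$$

*Proof.* Put $d=n^2-1$ and $\sigma_0=1+\beta_n/2$. Hironaka's theorem gives a smooth projective $\mathbb Q$-variety $X$, a birational morphism $X\to\mathbb P^d\supset\mathfrak{sl}_n$, and a simple normal crossings divisor $\sum E_i$ with the following properties.

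- The minors of $\operatorname{ad}x$, including $1$, generate the fractional ideal $\mathcal O_X(\sum N_iE_i)$, with integers $N_i\ge0$.
- The volume form $dx$ has divisor $-\sum(a_i+1)E_i$, with integers $a_i$.

In local coordinates on $X(F)$, with $z_i$ an equation for $E_i$, this says
$$D\asymp\prod|z_i|^{-N_i},\qquad |dx|\asymp\prod|z_i|^{-a_i-1}\,|dz|. \tag{5.2}$$

We claim that $a_i<\sigma N_i$ for every $i$ and every $\sigma>\sigma_0$. Let $\tilde X$ be the normalization of $X$ in a splitting field of $f_1\cdots f_n$ over $\mathbb Q(X)$. Choose a prime divisor of $\tilde X$ above $E_i$, with ramification index $e$. Choose a general closed point on it. This point is rational over some finite extension $F'$ of $\mathbb Q_\ell$, where $\ell>n$ is prime.

Outside a null set, a neighbourhood of the point in $\tilde X(F')$ maps to split matrices, with fibres of bounded size. By Proposition 2.1, the pullback of $D^{-\sigma}|dx|$ is integrable on this neighbourhood. That pullback is $\asymp|t|^{e(\sigma N_i-a_i)-1}$ times a smooth measure, where $t$ is an equation of the divisor. The claim follows.

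For any $F$, the claim, (5.2) and the compactness of $X(F)$ give the convergence statement.

For large $p$, the resolution has good reduction and (5.2) holds with equality on each residue disc, as in [D]. For an index set $J$, there are $O(p^{d-|J|})$ points of $X(\mathbb F_p)$ lying on exactly the $E_i$ with $i\in J$. Summing over the valuations $k_i\ge1$ of the $z_i$ gives
$$c_p(P)\ll_n\sum_J\ \sum_{\substack{k\in\mathbb Z_{\ge1}^J\\ \sum k_iN_i=2P}}p^{\sum k_ia_i}.$$

If $N_i=0$, then $a_i\le-1$, and the sum over $k_i$ contributes a factor at most $1$. The remaining $k_i$ have $O(P^d)$ possibilities. Each gives an integer exponent that is at most $2P\sigma_0$. This proves (5.1). ∎

### The lower bound

The bound $2/n$ is [LL, Proposition 6.6]. For the other bound, use blocks of sizes $k=\lfloor n/2\rfloor$ and $l=n-k$. Fix a nonempty compact open set $\mathcal K$ of integral traceless diagonal matrices with distinct entries. For $m\ge1$ consider
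$$x=u^{-1}\lambda u,\qquad \lambda\in\pi^{-2m}\mathcal K,\qquad u=\begin{pmatrix}1&Z\\0&1\end{pmatrix},\quad \|Z\|\le q^m.$$
There are $q^{mkl}$ such cosets $u\mathsf N(\mathfrak o)$. By (3.3), the $GL_n(\mathfrak o)$-conjugates of these matrices have volume $\gg q^{2m(n^2-1)+mkl}$.

The diagonal blocks of $x$ have norm at most $q^{2m}$. Its upper right block has norm at most $q^{3m}$, and its lower left block is zero. Give $E_{ij}$ the weight $e=2$ in the lower left block, $e=1$ in the diagonal blocks, and $e=0$ in the upper right block. For matrix units $a,b$ we then have
$$|\omega_x(a,b)|\le q^{m(e(a)+e(b))}.$$

The identity lies in the radical of $\omega_x$. Together with the $E_{ij}\ne E_{nn}$, it forms a basis of $M$. The weights of these $E_{ij}$ sum to $n^2-1$. So $D(x)\le q^{2m(n^2-1)}$.

For $s\ge0$, the integral (2.2) is therefore $\gg q^{m(kl-s(n^2-1))}$ for every $m$. It diverges if $s<kl/(n^2-1)$. This proves Theorem A. ∎

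## 6. From orbits to representations, uniformly in $p$

Passing to a congruence subgroup loses a power of $p$, which is too much for an Euler product. In this section $p$ is large in terms of $n$, and $M=M_n(\mathbb Z_p)$. Implied constants do not depend on $p$ or on the level. Write $\hat A=\operatorname{Hom}(A,\mathbb Q_p/\mathbb Z_p)$. The trace form identifies $\hat M$ with $M_n(\mathbb Q_p)/M$.

**Proposition 6.1.** There is an injection $\rho\mapsto O_\rho$ from the irreducible representations of $GL_n(\mathbb Z_p)$ to its orbits on $\hat M$ such that
$$(\dim\rho)^2\asymp|O_\rho|\asymp D(x)\qquad(x\in O_\rho).$$
If $\rho$ is trivial on $1+p^mM$, where $m\ge1$, then $O_\rho\subset p^{-m}M/M$.

*Proof.* Consider pairs $(A,I)$, where $A\subset M$ is a unital subring and $I$ is an ideal of $A$ with $pM\subset I\subset J(A)$. Here $J(A)$ is the Jacobson radical.

We have $I^n\subset pM$. So for large $p$, the group $1+I=\exp I$ is a torsion-free analytic pro-$p$ group of dimension $n^2<p$, with Lie lattice $I$. The orbit method holds for such groups [GS]. It says that the irreducible characters of $1+I$ correspond bijectively to its orbits $\Omega_f$ on $\hat I$, through
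$$\theta_f(\exp a)=|\Omega_f|^{-1/2}\sum_{f'\in\Omega_f}e^{2\pi if'(a)}.$$

For $f\in\hat I$ put
$$A_f=\{a\in A:f(ab-ba)=0\text{ for all }b\in I\}.$$
This is a subring, and $A_f^\times$ is the stabilizer of $f$ in $A^\times$. For $h\in\hat A$, define $A_h$ in the same way, with $b$ ranging over $A$.

The units of an open subring of $M$ have density $\asymp1$ in it, because its semisimple quotient has dimension at most $n^2$. So the $A^\times$-orbit of $h$ has size $\asymp[A:A_h]$. For $A=M$, this index is $D(h)$.

We prove the following by induction on $[A:I]$. The induction has depth at most $n^2$, so the constants stay bounded.

> For each $f\in\hat I$, the irreducible representations $\rho$ of $A^\times$ over $\theta_f$ inject into the set of $A^\times$-orbits $O\subset\hat A$ that contain an extension of $f$, with $(\dim\rho)^2\asymp|O|$.

*Case 1: $I\ne J(A)$.* By the character formula, both sets are partitioned by the $A^\times$-orbits in $\widehat{J(A)}$ that contain an extension of $f$. Apply induction to $(A,J(A))$.

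*Case 2: the ring $A'=A_f+I$ is smaller than $A$.* The stabilizer of $\theta_f$ is $A'^\times$. By Clifford theory, induction from $A'^\times$ is a bijection on irreducible representations over $\theta_f$. It multiplies dimensions by $[A^\times:A'^\times]\asymp[A:A']$.

For each relevant orbit in $\widehat{A'}$, choose a member $h'$ extending $f$, and extend it to $h\in\hat A$. This assignment is injective on orbits. Indeed, an element conjugating one such $h$ to another fixes $f$, so it lies in $A'^\times$.

For the alternating form $h(ab-ba)$ on $A$, we have $A'=I+I^\perp$. Hence $A'^\perp\subset A'$, and $A'^\perp=A'_{h'}$. It follows that
$$[A:A_h]=[A:A']^2\,[A':A'_{h'}].$$
Apply induction to $(A',I)$.

*Case 3: $I=J(A)$ and $A=A_f+I$.* Write $\bar A=A/I=\prod M_{n_i}(\mathbb F_{q_i})$. The character $\theta_f$ is $A^\times$-invariant. The obstruction to extending it is a class of $p$-power order in $H^2(\bar A^\times,\mathbb C^\times)$.

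The subgroup $\prod SL_{n_i}(\mathbb F_{q_i})$ has index prime to $p$, and it has trivial Schur multiplier for $p\ge5$ [S]. So $\theta_f$ has an extension $\tilde\theta$. By Gallagher's theorem, the irreducible characters over $\theta_f$ are the $\tilde\theta\chi$ with $\chi\in\operatorname{Irr}(\bar A^\times)$. Their degrees are $|\Omega_f|^{1/2}\chi(1)$.

Now extend $f$ to some $h\in\hat A$. The form $c(a,b)=h(ab-ba)$ on $A_f$ descends to $\bar A$. It satisfies
$$c(ab,d)=c(a,bd)+c(b,da).$$
Thus $a\mapsto c(a,\cdot)$ is a derivation from $\bar A$ to its dual bimodule. It is inner, because $\bar A$ is separable. So $c(a,b)=\eta_0(ab-ba)$ for some functional $\eta_0$ on $\bar A$. Then $h_0=h-\eta_0$ extends $f$ and is fixed by $A_f^\times$.

The extensions of $f$ are the $h_0+\eta$, where $\eta$ lies in the dual of $\bar A$. We identify this dual with $\bar A$ by the trace. So the relevant orbits correspond to the conjugacy classes $\mathcal C\subset\bar A$, and their sizes are $|\Omega_f|\,|\mathcal C|$.

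Finally, we use Green's classification [Mac, Chapter IV]. The irreducible characters of $GL_k(\mathbb F_q)$ can be indexed by partition-valued functions $\nu$ on the monic irreducible polynomials $\phi\ne t$, with $\sum_\phi\deg\phi\,|\nu(\phi)|=k$. With the appropriate convention for conjugate partitions,
$$\chi_\nu(1)^2\asymp q^{\,k^2-\sum_\phi\deg\phi\,\sum_i\nu_i(\phi)^2}.$$
The similarity class of matrices with the same data has size of this order. This gives an injection $\chi\mapsto\mathcal C$ with $\chi(1)^2\asymp|\mathcal C|$, and completes the induction.

The proposition is the case $(A,I)=(M,pM)$. The assertion about levels follows from the formula for $\theta_f$. ∎

**Corollary 6.2.** For $0<s\le2$ and large $p$,
$$\zeta_{SL_n(\mathbb Z_p)}(s)-1\ll\sum_{P\ge1}c_p(P)\,p^{-(2+s)P}.$$

*Proof.* Let $G=GL_n(\mathbb Z/p^m)$ and $S=SL_n(\mathbb Z/p^m)$, and let $Z$ be the group of scalars. Then $|Z\cap S|\le n$ and $[G:ZS]\le n$.

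A nontrivial irreducible character $\chi$ of $S$ has degree at least $(p-1)/2$. Indeed, some elementary matrix acts nontrivially, and it is conjugate to its $t^2$th power for every unit $t$.

The character $\chi$ has $\gg p^m$ extensions to $ZS$. Each lies under an irreducible $\rho$ of $G$ with $\chi(1)\le\dim\rho\le n\chi(1)$. Each $\rho$ arises at most $n$ times. For large $p$, these $\rho$ have $D>1$ on $O_\rho$. Hence
$$\zeta_S(s)-1\ll p^{-m}\sum_{\substack{x\in p^{-m}M/M\\ D(x)>1}}D(x)^{-1-s/2}.$$
Splitting off the scalar part of $x$ cancels the factor $p^{-m}$. Now let $m\to\infty$. ∎

## 7. Proof of Theorem B

Put $\gamma_n=\frac2{n-1}$ for $3\le n\le6$, and $\gamma_n=\beta_n+\frac1{2(n-1)}$ for $n\ge7$. In all cases $\gamma_n\ge\frac2{n-1}$ and $\gamma_n>\beta_n$.

**Lemma 7.1.** For large $p$ and all $P\ge1$, we have $c_p(P)\ll_nP^C\,p^{(2+\gamma_n)P-1}$.

*Proof.* Write $x=p^{-m}X$, with $X$ integral and $\bar X\ne0$. Call $m$ the level. The matrix $\bar X$ is nonscalar, so $\operatorname{rank}\operatorname{ad}\bar X\ge2(n-1)$. Therefore
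$$2P\ge m\operatorname{rank}\operatorname{ad}\bar X\ge2m(n-1). \tag{7.1}$$

*Level one.* Here $2P=\operatorname{rank}\operatorname{ad}\bar X$. Suppose that $\bar X$ has $e$ distinct eigenvalues in $\overline{\mathbb F}_p$. If $e\ge2$, its centralizer has dimension at most $(n-e+1)^2+e-1$. So
$$2P\ge(e-1)(2n-e)\ge e(n-1).$$
The inequality $2P\ge e(n-1)$ also holds for $e=1$.

There are $O(p^{e-1})$ traceless similarity classes with $e$ distinct eigenvalues. Each class under consideration has $O(p^{2P})$ elements. So level one contributes $O(p^{2P+2P/(n-1)-1})$, as required.

*Level at least two.* Now $P\ge2(n-1)$. By (5.1), it suffices to have
$$\lfloor\beta_nP\rfloor+1\le\gamma_nP. \tag{7.2}$$
For $n\ge7$ this follows from the definition of $\gamma_n$. For $n\le6$ it holds whenever $P\ge n(n-1)/2$, which covers $n=3$ and $n=4$. It also holds by direct substitution for $n=5$ with $P=8,9$, and for $n=6$ with $P=10,11,13,14$.

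The only case left is $n=6$, $P=12$. We show that it does not occur at level at least two.

By (7.1), we would have $m=2$ and $\operatorname{rank}\operatorname{ad}\bar X\le12$. If every eigenspace of $\bar X$ had dimension at most $4$, its centralizer would have dimension at most $4^2+2^2=20$. The rank would then be at least $16$. So $\bar X$ is a scalar plus a matrix of rank one.

After conjugating and subtracting a scalar, $X=X_0+pY$, where $X_0$ is $E_{16}$ or a unit multiple of $E_{11}$. The form $\omega_{X_0}$ is the sum of a zero form and a unimodular form of rank $10$. Taking the Schur complement gives $D(x)=p^{20+R}$. Here $R$ is the rank of the form $\eta([a,b])$ on the centralizer $\mathfrak z$ of $\bar X_0$, where $\eta=\operatorname{tr}(\bar Y\,\cdot\,)$. We must show that $R\ne4$.

If $X_0$ is a multiple of $E_{11}$, then $\mathfrak z=\mathfrak{gl}_1\oplus\mathfrak{gl}_5$. So $R=0$ or $R\ge8$.

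If $X_0=E_{16}$, then $\mathfrak z$ is spanned by the scalars, the middle $\mathfrak{gl}_4$, and the ideal
$$\mathfrak h=\langle E_{16},\,E_{1j},\,E_{j6}:2\le j\le5\rangle .$$
Suppose that $\eta(E_{1i})\ne0$ for some $2\le i\le6$. Then the isotropic space $\langle E_{1j}\rangle_{2\le j\le5}$ pairs perfectly with $\langle E_{ji}\rangle_{2\le j\le5}$, so $R\ge8$. The case $\eta(E_{i6})\ne0$ is symmetric. Otherwise $\eta$ vanishes on $\mathfrak h$, and the form comes from $\mathfrak{gl}_4$. Then $R=0$ or $R\ge6$. ∎

For $n\ge3$ there is an Euler product [LL, Proposition 1.3]
$$\zeta_{SL_n(\mathbb Z)}(s)=\zeta_{SL_n(\mathbb C)}(s)\prod_p\zeta_{SL_n(\mathbb Z_p)}(s).$$
The first factor counts rational representations and has abscissa $2/n$ [LL, Theorem 5.1].

Let $\gamma_n<s\le2$. Each individual factor converges, by Theorem A. For a suitable $p_0$, Corollary 6.2 and Lemma 7.1 give
$$\sum_{p\ge p_0}\big(\zeta_{SL_n(\mathbb Z_p)}(s)-1\big)\ll\sum_p\sum_{P\ge1}P^C\,p^{-1-(s-\gamma_n)P}<\infty .$$
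Hence $\alpha(SL_n(\mathbb Z))\le\gamma_n$.

For the lower bounds, the Euler product and Theorem A give
$$\alpha(SL_n(\mathbb Z))\ge\frac{\lfloor n^2/4\rfloor}{n^2-1}\ge\frac14 .$$
Moreover, $SL_n(\mathbb F_p)$ has $p-2$ distinct irreducible representations of dimension $(p^n-1)/(p-1)$. They are the spaces of functions on $\mathbb F_p^n\setminus\{0\}$ that are homogeneous for a nontrivial character of $\mathbb F_p^\times$. Convergence of the Euler product therefore requires $\sum_pp^{1-(n-1)s}<\infty$. So $\alpha(SL_n(\mathbb Z))\ge2/(n-1)$. This proves Theorem B. ∎
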